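\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\pp{\mathbb{P}}
\def\oo{\mathcal{O}}
\def\ddc{\,dd^c\,}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Jensen's formula and Weierstrass points]{Jensen's formula and averages over higher order Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a curve of positive genus over a number field, given as a Galois cover
of the projective line. De Jong showed that the associated local canonical height
of a rational point is a limit of averages over higher order Weierstrass points.
We give a short proof based on one application of Jensen's formula. Convergence
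along a suitable sequence of orders needs no diophantine approximation:
compactness of the jacobian suffices. Convergence along all the orders considered
by de Jong is equivalent to a case of a theorem of Faltings, which we cite as he
does. We also remove the hypothesis on the point and the restriction on the
orders, as he expected to be possible.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, a place $v$ of $K$, and a smooth projective geometrically
connected curve $X$ over $K$ of genus $g\geq 1$ with a point $o\in X(K)$. We embed
$\overline{K}$ in $\overline{K}_v$ and write $|\cdot|$ for the absolute value. By
$X_v$ we mean the Riemann surface or the Berkovich curve attached to $X$ at $v$,
and by $\mu_v$ its canonical probability measure. This is the Arakelov measure
for infinite $v$, and Zhang's admissible measure on the skeleton for finite $v$.

Write $J$ for the jacobian of $X$, and put $\iota(q)=[q-o]$ and
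$\iota_n(q)=n[q-o]$. Let $M$ be one of the two line bundles $\oo_X((g-1)o)$ and
$\omega_X(-(g-1)o)$, and consider the divisors:
\[ \Theta=\{[E]\in J : h^0(M(-E))>0\} \, , \qquad
   X_n=\iota_n^*\Theta \quad (n\geq g) \, . \]
Then $X_n$ is the Weierstrass divisor of $M(no)$, effective of degree $gn^2$. The
two choices of $M$ give the two descriptions of the $n$-th order Weierstrass
points in \cite{dj}. They agree if $(2g-2)o$ is canonical, and everything below
holds for either one. For a non-zero rational function $f$ we set:
\[ S_n(f)=\sum_{\substack{q\in X_n\\ f(q)\neq 0,\infty}}\log|f(q)| \, , \qquad
   I(f)=\int_{X_v}\log|f|\,\mu_v \, , \]
where each $q$ occurs as often as its multiplicity in $X_n$.

Suppose that $x\colon X\to\pp^1_K$ is a Galois cover of degree $N$ whose only pole
is $o$. De Jong \cite{dj} defines the local canonical height of a point $p\neq o$
to be $\frac1N I(x-x(p))$. His main result recovers it from the divisors $X_n$.

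\begin{thmA}[de Jong]
Let $p\in X(K)\setminus\{o\}$ and $f=x-x(p)$. Suppose that the set
$T(p)=\{n\geq g : p\notin X_n\}$ is non-empty. Then:
\begin{itemize}
\item[(i)] $T(p)$ has an infinite subset along which $S_n(f)/gn^2\to I(f)$;
\item[(ii)] the same limit holds as $n\to\infty$ through all of $T(p)$.
\end{itemize}
\end{thmA}

Part (i) gives Theorem C of \cite{dj}, and part (ii) is its sharper form,
Theorem~6.4 there. The case $g=1$ is due to Everest and n\'i Fhlathu\'in
\cite{enf}, and Szpiro and Tucker \cite{st} proved a dynamical analogue. Weak
equidistribution of Weierstrass points, for which see Neeman \cite{ne} and Amini
\cite{am}, does not suffice here because $\log|f|$ is unbounded.

The proof in \cite{dj} lets $p$ vary. It extends the local height to a current on
$X_v$, determines its Laplacian and its behaviour at $o$, and then compares three
functions of $p$ through their Laplacians and asymptotics. Two lemmas on algebraic
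groups show that $T(p)$ is infinite. Finally Faltings's approximation theorem
\cite{fa} yields (ii), and (i) is deduced from (ii). The later limit formula of
de Jong and M\"uller \cite{djm} for hyperelliptic jacobians uses algebraic groups
and Faltings's theorem in the same way.

We keep $p$ fixed and use no property of the local height. Jensen's formula and
the leading term of one power series give:
\begin{equation}\label{star}
 S_n(f)=gn^2\,I(f)-N\lambda(nP)+O(\log n) \qquad (n\in T(p),\ n\geq 2) \, ,
\end{equation}
where $P=\iota(p)$ and $\lambda$ is a N\'eron function for $\Theta$. The multiples
of $P$ are recurrent in the compact group $J(K_v)$, and this proves (i), including
the infinitude of $T(p)$. So Theorem C of \cite{dj} requires no diophantine
approximation, and the lemmas on algebraic groups disappear from both parts.

For (ii) we still use Faltings's theorem, and we do not simplify the proof of that
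theorem. By (\ref{star}), part (ii) is equivalent to the estimate
$\lambda(nP)=o(n^2)$ on $T(p)$, so every proof of (ii) also proves this case of
Faltings's result.

Several ingredients are inherited. Formula (\ref{star}) is an asymptotic version
of \cite[Proposition 6.5]{dj}, and both the expansion at $o$ and the appeal to
Faltings come from that paper. Jensen's formula on a curve is classical; see
\cite{clt} for a general theory and \cite[Proposition 2.2]{dj} for the case of a
single point. Recurrence in a compact group is a device going back to Dirichlet.
No result proved in \cite{dj} is assumed below.

Our use of Jensen's formula treats all zeros and poles of $f$ alike. With one more
argument it gives the following.

\begin{thmB}
For every non-zero $f\in\overline{K}(X)$ we have $S_n(f)/gn^2\to I(f)$ as
$n\to\infty$ through all integers.
\end{thmB}

For $f=x-x(p)$ this confirms the expectation stated after Theorem C in \cite{dj}.
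The case of a hyperelliptic ramification point $p$ was treated by explicit
computation in \cite{djhalf}.

The sections are arranged as follows. Section \ref{jensen} contains Jensen's
formula, and Section \ref{theta} applies it to $X_n$. The proof of Theorem A is
completed in Section \ref{proofA}. Section \ref{proofB} serves only for Theorem B.
Both theorems are unaffected by replacing $K$ with a finite extension inside
$\overline{K}_v$, and we do this freely.

\section{Jensen's formula on an analytic curve}\label{jensen}

We write $|D|$ for the support of a divisor $D$, and evaluate functions on divisors
by linearity. A \emph{Green's function} for a divisor $D$ on $X$ is a continuous
function $U$ on $X_v\setminus|D|$, with logarithmic singularities along $D$,
such that:
\begin{equation}\label{green}
 \ddc U=(\deg D)\,\mu_v-\delta_D \, .
\end{equation}
In other words $U=-\log\|1\|$ for an admissible metric on $\oo_X(D)$ in the sense
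of Arakelov and Zhang \cite{zh}. A sum of Green's functions is a Green's function
for the sum of the divisors. By the Poincar\'e-Lelong equation, $-\log|f|$ is a
Green's function for $\dv f$.

For finite $v$, equation (\ref{green}) has a concrete meaning (see \cite{zh},
\cite{cl}). Let $\Gamma\subset X_v$ be the skeleton of a semistable model. It is a
finite metric graph that carries $\mu_v$, its complement is a disjoint union of
open discs, and there is a retraction $\tau\colon X_v\to\Gamma$. Then
$U=U\circ\tau$ on each of these discs that misses $|D|$, and $U|_\Gamma$ is
piecewise smooth with graph Laplacian $(\deg D)\mu_v-\delta_{\tau(D)}$.

\begin{prop}\label{jensenformula}
Let $U$ be a Green's function for $D$, and let $f$ be a non-zero rational function
without zeros or poles on $|D|$. Then:
\[ (\deg D)\,I(f)=\log|f|(D)+U(\dv f) \, . \]
\end{prop}

\begin{proof}
Put $V=\log|f|$. The assertion is that $\int V\ddc U=\int U\ddc V$. For infinite
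$v$ this is Green's identity, applied outside shrinking discs around the singular
points. For finite $v$, take $\Gamma$ so large that the points of $|D|\cup|\dv f|$
lie in distinct discs of $X_v\setminus\Gamma$. Then $V(D)=V(\tau(D))$ and
$U(\dv f)=U(\tau(\dv f))$, so both integrals can be computed on $\Gamma$.
Integration by parts along the edges shows that both equal $-\int_\Gamma U'V'$.
\end{proof}

\section{Connection with the theta divisor}\label{theta}

We recall the standard facts about N\'eron functions \cite[Chapter 11]{la}. Each
divisor $H$ on $J$ has a N\'eron function $\lambda_H$ on
$J(\overline{K}_v)\setminus|H|$, unique up to a constant. Up to constants it is
additive in $H$, commutes with pull-back by isogenies, and equals $-\log|s|$ if
$H=\dv s$. If $s$ is an equation for $H$ on a Zariski open set, then
$\lambda_H+\log|s|$ extends continuously to that set. If $H$ is effective, then
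$\lambda_H$ is bounded below.

We use one property of the measure $\mu_v$: \emph{if $H$ is algebraically
equivalent to a multiple of $\Theta$ and $\iota(X)\not\subset|H|$, then
$\lambda_H\circ\iota$ defines a Green's function for $\iota^*H$.} For infinite $v$
this holds because $g\mu_v$ is by definition the pull-back of the invariant form
representing $\Theta$. For finite $v$ see \cite[Section 4.7]{zh} and
\cite[Section 4]{he}. Fix $\lambda=\lambda_\Theta$. Taking $H=[n]^*\Theta$, we see
that $\lambda\circ\iota_n$ is a Green's function for $X_n$.

Let $f\in K(X)^*$, and assume that $Z=|\dv f|$ consists of $K$-rational points.
For $a\in Z$ choose $t_a\in K(X)$ with a simple zero at $a$ and no other zero or
pole in $Z$. Put:
\[ m_n(a)=\ord_a X_n \, , \qquad
   r_n(a)=\lim_{q\to a}\bigl(\lambda(\iota_n(q))+m_n(a)\log|t_a(q)|\bigr) \, . \]
If $a\notin X_n$, then simply $m_n(a)=0$ and $r_n(a)=\lambda(n\,\iota(a))$.

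\begin{prop}\label{error}
There are real numbers $c_a$, independent of $n$, such that for all $n\geq g$:
\[ S_n(f)=gn^2\,I(f)-\sum_{a\in Z}\ord_a(f)\,r_n(a)+\sum_{a\in Z}c_a\,m_n(a) \, . \]
\end{prop}

\begin{proof}
The divisor $D=X_n-\sum_a m_n(a)\dv t_a$ has degree $gn^2$ and misses $Z$, and
$U=\lambda\circ\iota_n+\sum_a m_n(a)\log|t_a|$ is a Green's function for it. We
have:
\begin{align*}
 \log|f|(D) &= S_n(f)-\sum_a m_n(a)\,\log|f|(\dv t_a-a) \, , \\
 U(\dv f) &= \sum_a\ord_a(f)\,r_n(a)
   +\sum_a m_n(a)\,\log|t_a|\bigl(\dv f-\ord_a(f)\,a\bigr) \, .
\end{align*}
Now apply Proposition \ref{jensenformula}.
\end{proof}

Since $K$ has characteristic zero, the formal group of $J$ has additive coordinates
$z=(z_1,\ldots,z_g)$ over $K$. In them $[n]$ is the map $z\mapsto nz$.

\begin{lem}\label{origin}
Suppose that $o\in Z$. For large $n$ the multiplicity $m_n(o)$ is constant, and
$r_n(o)=O(\log n)$.
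\end{lem}

\begin{proof}
Let $s\in K(J)$ be an equation for $\Theta$ near $0$, viewed as an element of
$K[[z]]$. In terms of $t=t_o$ the map $\iota$ is given by $z=\ell(t)$, with
components in $tK[[t]]$. Hence:
\[ s\circ\iota_n=s(n\,\ell(t))=\sum_{k\geq 0}b_k(n)\,t^k \]
for certain polynomials $b_k$ over $K$. They are not all zero, as
$\iota_g(X)\not\subset\Theta$; let $b_m$ be the first non-zero one. For large $n$
we have $b_m(n)\neq 0$, so that $m_n(o)=m$ and:
\[ r_n(o)=(\lambda+\log|s|)(0)-\log|b_m(n)| \, . \]
The element $b_m(n)\in K^*$ has logarithmic height $O(\log n)$, and so has its
inverse. Therefore $\log|b_m(n)|=O(\log n)$.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

Let $G$ be the Galois group of $x$, which we may assume to act over $K$. Then
$\dv f=\sum_{\sigma\in G}\sigma(p)-No$. Each $\sigma\in G$ fixes $o$, and hence the
class of $M$. So it induces an automorphism of $J$ that commutes with $\iota_n$,
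preserves $\Theta$, and changes $\lambda$ at most by a constant. For $n\in T(p)$
it follows that $m_n(\sigma(p))=0$ and $r_n(\sigma(p))=\lambda(nP)+O(1)$. In
particular $S_n(f)$ omits only the point $o$. Proposition \ref{error} and Lemma
\ref{origin} now give (\ref{star}).

\begin{proof}[Proof of (i)]
Take $n_0\in T(p)$, so that $n_0P\notin\Theta$. As $J(K_v)$ is compact, there are
integers $k_1<k_2<\cdots$ such that $k_jP$ converges and $k_{j+1}-k_j\to\infty$.
Put $n_j=n_0+k_{j+1}-k_j$. Then $n_j\to\infty$ and $n_jP\to n_0P$. Thus
$n_j\in T(p)$ for large $j$, and $\lambda(n_jP)\to\lambda(n_0P)$. By (\ref{star})
we obtain:
\[ \frac{S_{n_j}(f)}{gn_j^2}=I(f)+O\Bigl(\frac{\log n_j}{n_j^2}\Bigr) \, .
   \qedhere \]
\end{proof}

For the second part we quote \cite[Theorem II]{fa}, in the case of a divisor.

\begin{thm}[Faltings]\label{faltings}
Let $H$ be an effective divisor on an abelian variety $A$ over $K$, with N\'eron
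function $\lambda_H$ at $v$. Let $\hat h$ be the N\'eron-Tate height of a symmetric
ample line bundle, and let $\varepsilon>0$. Then
$\lambda_H(y)\leq\varepsilon\,\hat h(y)$ for all but finitely many
$y\in A(K)\setminus|H|$.
\end{thm}

Since $\lambda_H$ is bounded below, we get
$|\lambda_H|\leq\varepsilon\hat h+O_\varepsilon(1)$ on $A(K)\setminus|H|$. As
$\hat h$ is quadratic, every $Q\in A(K)$ therefore satisfies:
\begin{equation}\label{small}
 \lambda_H(nQ)=o(n^2) \qquad (n\to\infty,\ nQ\notin|H|) \, .
\end{equation}
By additivity, (\ref{small}) holds for non-effective $H$ as well.

\begin{proof}[Proof of (ii)]
Insert (\ref{small}), with $H=\Theta$ and $Q=P$, into (\ref{star}).
\end{proof}

\begin{remark}
Part (i) also holds for transcendental points $p\in X(\overline{K}_v)$. Indeed,
the proof of Proposition \ref{error} works over any finite extension $k$ of $K_v$,
the parameter $t_o$ can still be taken in $K(X)$, and $J(k)$ is compact.
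\end{remark}

\section{Proof of Theorem B}\label{proofB}

We need an analogue of Lemma \ref{origin} at an arbitrary point $a\in Z$. The
leading coefficient now depends on the point $n\,\iota(a)$ as well as on $n$, and
we show that the two dependences separate. This is suggested by the expansion of
tau functions in Schur functions (Sato; see \cite[Section 8]{sw}), but the argument
does not use that theory. For $e\in J(\overline{K})$ and an integer $u\geq g$,
define $\varphi_{e,u}\colon X\to J$ by $\varphi_{e,u}(q)=e+u[q-a]$.

\begin{lem}\label{weight}
The multiplicity of $a$ in $\varphi_{e,u}^*\Theta$ is finite and independent of
$u\geq g$.
\end{lem}

\begin{proof}
Write $e=[E]$ and $L_u=M(ua-E)$. This bundle has degree $u+g-1\geq 2g-1$, so
$h^0(L_u)=u$ and $h^1(L_u)=0$. As $q$ varies, the cohomology of $L_u(-uq)$ is
computed by the jet map $H^0(L_u)\to H^0(L_u|_{uq})$. Since $\Theta$ is cut out by
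the determinant of cohomology, $\varphi_{e,u}^*\Theta$ is the divisor of the
determinant of this map, which is the Wronskian of $L_u$. Its order at $a$ is
$\sum_i(k_i-i)$, where $k_0<\cdots<k_{u-1}$ are the vanishing orders at $a$ of the
sections of $L_u$. For $L_{u+1}=L_u(a)$ the vanishing orders are
$0,k_0+1,\ldots,k_{u-1}+1$, and the sum is the same.
\end{proof}

\begin{prop}\label{anypoint}
For every $a\in Z$ we have $m_n(a)=O(1)$ and $r_n(a)=o(n^2)$.
\end{prop}

\begin{proof}
It suffices to find, inside any infinite set of integers $n\geq g$, an infinite
subset $\mathcal{N}$ on which both estimates hold. Put $e_n=n\,\iota(a)$, so that
$\iota_n=\varphi_{e_n,n}$. Choose $\mathcal{N}$ such that the Zariski closure $Y$
of $\{e_n : n\in\mathcal{N}\}$ in $J_{\overline{K}}$ is minimal. Then a proper
closed subset of $Y$ contains $e_n$ for only finitely many $n\in\mathcal{N}$. In
particular $Y$ is irreducible.

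Take an affine open $\Omega\subset J$ that meets $Y$ and on which $\Theta$ has an
equation $s$. Put $t=t_a$, and let $z=\ell(t)$ now be the expansion of
$q\mapsto[q-a]$. Taylor's formula for the invariant derivations
$\partial_j=\partial/\partial z_j$ gives, for $e\in\Omega$:
\[ s\circ\varphi_{e,u}
   =\sum_\alpha\frac{(\partial^\alpha s)(e)}{\alpha!}\,u^{|\alpha|}\ell(t)^\alpha
   =\sum_{k\geq 0}b_k(e,u)\,t^k \, , \qquad b_k\in\oo(\Omega)[u] \, . \]
By Lemma \ref{weight} there is a least $m$ such that $b_m$ does not vanish
identically on $(Y\cap\Omega)\times\mathbb{A}^1$. Let $\gamma\in\oo(\Omega)$ be the
highest coefficient of $b_m$ that does not vanish identically on $Y\cap\Omega$, and
replace $\Omega$ by the locus where $\gamma\neq 0$.

For $e\in Y\cap\Omega$ the multiplicity in Lemma \ref{weight} equals $m$ for large
$u$, and hence for all $u\geq g$. So no integer $u\geq g$ is a root of
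$b_m(e,\cdot)$. The set of all roots of these polynomials, for $e\in Y\cap\Omega$,
is constructible in $\mathbb{A}^1$ and has infinite complement, so it is finite.
Thus there are only finitely many possibilities for the monic polynomial
$b_m(e,\cdot)/\gamma(e)$. As $Y$ is irreducible, there is just one:
\[ b_m(e,u)=\gamma(e)\,b(u) \qquad (e\in Y\cap\Omega) \, . \]

For large $n\in\mathcal{N}$ the $K$-rational point $e_n$ lies in $Y\cap\Omega$. It
follows that $b\in K[u]$, that $m_n(a)=m$, and that:
\[ r_n(a)=\bigl(\lambda+\log|s/\gamma|\bigr)(e_n)-\log|b(n)| \, . \]
Here $\lambda+\log|s/\gamma|$ is a N\'eron function for the divisor
$\Theta-\dv(s/\gamma)$, which misses $\Omega$. So the first term is $o(n^2)$ by
(\ref{small}). The second is $O(\log n)$, as in Lemma~\ref{origin}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Enlarge $K$ until $f$ and the points of $Z$ are defined over it, and combine
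Propositions \ref{error} and \ref{anypoint}.
\end{proof}

\end{document}
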